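\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,centernot}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Diam}{\operatorname{Diam}}
\newcommand{\nconn}{\centernot\longleftrightarrow}

\title{A short proof of supercritical sharpness for Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dembin \& Severo on Voronoi percolation in $\R^d$, $d\geq3$: for every $p>p_c(d)$, local uniqueness holds with high probability, large finite clusters are (stretched) exponentially rare, and thick slabs percolate. The main new ingredient is an elementary coupling which places a finite-range model between the Voronoi models at any two distinct parameters. The proof needs no interpolation scheme, local surgery or dynamic renormalization.
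\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Motivation.} Supercritical sharpness says that the picture seen near $p=1$, with one giant cluster and only small finite ones, persists all the way down to the critical point. For Bernoulli percolation on $\Z^d$, $d\geq3$, it goes back to Grimmett \& Marstrand \cite{GM90}. For Voronoi percolation, the planar case is due to Bollob\'as \& Riordan \cite{BR06}, and the subcritical phase was treated in all dimensions by Duminil-Copin, Raoufi \& Tassion \cite{DRT19}. The supercritical phase for $d\geq3$ was settled by Dembin \& Severo \cite{DS25}, whose proof is the only one we know of. Most of its length goes into two tasks. One is to compare the model with a finite-range truncation, using an interpolation scheme, a local surgery and a large deviation bound for graph distances in the tessellation. The other is to adapt \cite{GM90} to the truncated model.

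Recently, Diskin, Easo, Radhakrishnan, Sudakov \& Tassion \cite{DERST26} found a new proof of supercritical sharpness for Bernoulli percolation, valid on every transitive graph, and M\"onch \cite{Mon26} extended it to long-range percolation. Their argument uses both independence and homogeneity. Voronoi percolation has dependencies of unbounded range, and conditioning on the tessellation restores independence only at the expense of homogeneity. In this article we remove this obstacle by a coupling that takes a few lines, and obtain a short proof of the results of \cite{DS25}. \\

\textbf{Main results.} For locally finite sets $B,W\subset\R^d$ of black and white \emph{nuclei}, let
\[
\V(B,W)\coloneqq\{y\in\R^d:~\dist(y,B)\leq\dist(y,W)\}
\]
be the union of the closed Voronoi cells of the black nuclei. Voronoi percolation is the random set $\V(p)\coloneqq\V(B,W)$, where $B$ and $W$ are independent Poisson processes of intensities $p$ and $1-p$. Equivalently, each cell of a Poisson--Voronoi tessellation of intensity $1$ is black with probability $p$, independently of the others. Connected components are called \emph{clusters}, and a set \emph{percolates} if it has an unbounded cluster. Let
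\[
p_c=p_c(d)\coloneqq\inf\{p:~\P[\V(p)\text{ percolates}]>0\},
\]
let $\cC_0(p)$ be the cluster of the origin in $\V(p)$, and write $\Lambda_r\coloneqq[-r,r]^d$. The following are Theorems 1.1 and 1.2 of \cite{DS25}.

\begin{theorem}[Supercritical sharpness]\label{thm:sharp}
Let $d\geq3$ and $p>p_c(d)$. There is $c>0$ such that, for all $R\geq1$,
\[
\P[R\leq\Diam(\cC_0(p))<\infty]\leq e^{-cR}
\qquad\text{and}\qquad
\P[R\leq\Vol(\cC_0(p))<\infty]\leq e^{-cR^{\frac{d-1}{d}}}.
\]
Moreover, there is $M<\infty$ such that $\V(p)\cap(\R^2\times[0,M]^{d-2})$ percolates almost surely.
\end{theorem}

Let $\mathcal U(L,p)$ be the event that exactly one cluster of $\V(p)\cap\Lambda_{2L}$ crosses $\Lambda_L\setminus\Lambda_{L/2}$, that is, meets both $\Lambda_{L/2}$ and $\partial\Lambda_L$.

\begin{theorem}[Local uniqueness]\label{thm:unique}
Let $d\geq3$ and $p>p_c(d)$. Then $\P[\mathcal U(L,p)]\to1$ as $L\to\infty$.
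\end{theorem}

\textbf{Strategy of proof.} We keep the outline of \cite{DS25}: compare with a finite-range model, bound disconnection probabilities, build a dense cluster, and show that it absorbs every crossing cluster. The savings are in the individual steps.

\emph{Comparison.} To pass from $\V(p)$ to $\V(q)$, one adds a Poisson process of black nuclei and removes one of white nuclei. These two processes need not be independent of each other, and we couple them so that every large box contains a point of one of the two. The configuration containing both has bounded cells, so it defines a finite-range model, which lies between $\V(p)$ and $\V(q)$ (Theorem~\ref{thm:comparison}). This replaces the whole interpolation argument. A second elementary coupling shows that a small change of parameter pays for an independent sprinkling of monochromatic boxes (Proposition~\ref{prop:sprinkle}). The idea of spending a change of parameter to avoid local defects of the tessellation appears, with a different coupling, in \cite{BR06}. Dominations by sprinkled measures are studied in general in \cite{BHS06}, and are proved for the truncated Voronoi model in \cite[Proposition~5.1]{DS25}.

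\emph{Disconnection.} In place of the dynamic renormalization of \cite{GM90}, we use the central idea of \cite{DERST26}: repeatedly explore the cluster of a sprinkled seed placed midway between two sets. The mid-point lemma and the two layers of sprinkling come from that paper. Seeds, and the fact that a likely connection produces many contacts, go back to \cite{GM90}. We organize the exploration differently from \cite{DERST26}. Each explored cluster is assigned in advance to one of two sides, and we take a union bound over the assignments. This bounds the disconnection probability directly, and it tolerates finite-range dependence. We have not found this union bound, or the coupling of Theorem~\ref{thm:comparison}, in the literature.

\emph{Uniqueness.} The dense cluster comes from the halving argument of Benjamini \& Tassion \cite{BT17}, which is also used for this purpose in \cite{DS25,Sev24}. Independent sprinkling makes it particularly short. The cell-by-cell exploration that follows, and the final static renormalization, are as in \cite{DS25}, except that a crude count of nuclei replaces the large deviation bound for graph distances.

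No result of the papers above is used as an input. We rely only on the classical facts listed at the start of Section~\ref{sec:prelim}. \\

\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects standard facts and two simple estimates. Section~\ref{sec:comparison} contains the two couplings and the statement of the disconnection bound. Section~\ref{sec:unique} derives Theorems~\ref{thm:sharp} and~\ref{thm:unique} from that bound, which is proved in Section~\ref{sec:disc}. \\

\textbf{Notation.} We write $\dist$ and $\dist_\infty$ for the Euclidean and $\ell^\infty$ distances, and $\Lambda_r(x)\coloneqq x+\Lambda_r$. Points of $\Z^d$ are called \emph{sites}. The \emph{cube} of a site $z$ is $Q_z\coloneqq\Lambda_{1/2}(z)$, and $Q(A)\coloneqq\bigcup_{z\in A}Q_z$. A set of sites is \emph{connected} if it is so for nearest-neighbor adjacency, and \emph{$*$-connected} if it is so when sites at $\ell^\infty$ distance $1$ are adjacent. We write ``$X\longleftrightarrow Y$ in $V$'' if a path in $V$ joins $X$ to $Y$, and ``$X\longleftrightarrow\infty$ in $V$'' if $X$ meets an unbounded cluster of $V$. For random sets, $X\preceq Y$ means that they can be coupled so that $X\subset Y$. ``With high probability'' refers to the limit $L\to\infty$. Both theorems are trivial for $p=1$, so we always assume $p<1$.

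\section{Poisson--Voronoi tessellation}\label{sec:prelim}

Almost surely the cells are compact convex polytopes, and a bounded set meets finitely many of them. The sets whose clusters we consider are therefore locally finite unions of polytopes. Their clusters are closed and path-connected, and finitely many of them meet a given bounded set. We use the following classical facts.
\begin{itemize}
\item \emph{FKG inequality} \cite[Theorem~20.4]{LP17}. Two events that are decreasing in $\V(p)$ are positively correlated.
\item \emph{Ergodicity.} $\V(p)$ is ergodic under translations. In particular, if $p>p_c$, then $\P[\Lambda_r\longleftrightarrow\infty\text{ in }\V(p)]\to1$ as $r\to\infty$.
\item \emph{Boundaries} \cite{DP96,Tim13}. Let $A\subset\Z^d$, $d\geq2$, be finite and connected. Its \emph{exterior boundary}, the set of nearest neighbors of $A$ in the infinite component of $\Z^d\setminus A$, is $*$-connected.
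\item \emph{Loomis--Whitney inequality} \cite{LW49}. A finite set $A\subset\Z^d$ meets at least $|A|^{(d-1)/d}$ lines parallel to one of the axes.
\end{itemize}
We also need the usual Peierls estimate.

\begin{lemma}\label{lem:peierls}
For every $k\geq1$ there is $\delta>0$ with the following property. Suppose that each site is bad with probability at most $\delta$, and that sites at mutual $\ell^\infty$ distances greater than $k$ have independent states. Then for every site $x$ and every $n\geq1$, the probability that some $*$-connected set of $n$ sites containing $x$ has at least $n/2$ bad sites is at most $e^{-n}$.
\end{lemma}

\begin{proof}
There are at most $C^n$ such sets, with $C=C(d)$. If one of them has $n/2$ bad sites, then $n/(2(k+1)^d)$ of these are congruent modulo $k+1$. A union bound over the set and this subset gives $(2C)^n\delta^{n/(2(k+1)^d)}$, which is at most $e^{-n}$ for small $\delta$.
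\end{proof}

Given a large $L$, let $\ell=\ell(L)$ be the smallest odd integer with $\ell\geq(\log L)^{3/5}$. For fixed $c>0$ and $a\in(0,1)$,
\begin{equation}\label{eq:scales}
L^de^{-c\ell^{d-1}}\to0\qquad\text{and}\qquad a^{\ell^{3/2}}=L^{-o(1)}.
\end{equation}
The first of these is where we use $d\geq3$. The \emph{block} of a site $x$ is $\ell Q_x=\Lambda_{\ell/2}(\ell x)$, which is a union of $\ell^d$ cubes. A block is \emph{regular} if
\begin{enumerate}
\item[(i)] each of its points is within distance $\log\ell$ of a nucleus, and
\item[(ii)] each line segment in it has at most $\ell^{3/2}$ nuclei within distance $\log\ell$.
\end{enumerate}
By (i), a cell containing a point of a regular block has its nucleus within distance $\log\ell$ of that point. Hence a segment in a regular block meets at most $\ell^{3/2}$ cells, and no cell meets two regular blocks $\ell Q_x$ and $\ell Q_y$ with $\|x-y\|_\infty\geq2$.

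\begin{lemma}\label{lem:regular}
With high probability, at most $L^{d+1}$ cells meet $\Lambda_{2L}$, and every path in $\Lambda_L$ from $\Lambda_{L/2}$ to $\partial\Lambda_L$ meets at least $\sqrt L$ regular blocks.
\end{lemma}

\begin{proof}
If $\Lambda_L$ contains a nucleus, then every cell meeting $\Lambda_{2L}$ has its nucleus in $\Lambda_{(2+3\sqrt d)L}$. The first assertion follows from Markov's inequality.

A given block is regular with high probability. Indeed, it is covered by $O(\ell^d)$ boxes of diameter $\log\ell$, each of which is empty with probability $e^{-c(\log\ell)^d}$, and this gives (i). Its $(\log\ell)$-neighborhood meets $O(\ell^d)$ cubes, each of which has more than $\log\ell$ nuclei with probability at most $1/\lceil\log\ell\rceil!$. If none of them does, then the neighborhood of a segment contains $O(\ell(\log\ell)^d)$ nuclei, which gives (ii).

Regularity depends only on the nuclei within distance $\log\ell$ of the block, so Lemma~\ref{lem:peierls} applies with $k=1$ for large $L$. A path as in the statement meets at least $L/(2\ell)$ blocks. Their sites contain a $*$-connected subset of $\Lambda_L$ of size $n=2\lceil\sqrt L\rceil$. With probability at least $1-(2L+1)^de^{-n}$, more than half of the blocks of every such set are regular.
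\end{proof}

\section{Global comparison}\label{sec:comparison}

We first show that a finite-range model fits between any two parameters.

\begin{theorem}[Global comparison]\label{thm:comparison}
Let $0<p<q<1$. There are an integer $k\geq1$ and a random locally finite union of polytopes $F\subset\R^d$ such that
\[
\V(p)\preceq F\preceq\V(q),
\]
and such that $F\cap Q(A)$ and $F\cap Q(A')$ are independent for all $A,A'\subset\Z^d$ with $\dist_\infty(A,A')>k$.
\end{theorem}

\begin{proof}
Let $\ep=q-p$, and tile $\R^d$ by boxes of side $s$, where $\ep s^d=\log2$. A Poisson process of intensity $\ep$ leaves a given tile empty with probability exactly $1/2$. Independently in each tile, sample such a process conditioned to be non-empty, and toss a fair coin to decide whether all its points go to a set $B'$ or all go to a set $W'$. Each of $B'$ and $W'$ is then a Poisson process of intensity $\ep$, and yet $B'\cup W'$ meets every tile.

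Let $B$ and $W$ be Poisson processes of intensities $p$ and $1-q$, independent of each other and of $(B',W')$. We have
\[
\V(B,W\cup W')~\subset~F\coloneqq\V(B\cup B',W\cup W')~\subset~\V(B\cup B',W).
\]
The set on the left does not involve $B'$, and has the law of $\V(p)$. The set on the right does not involve $W'$, and has the law of $\V(q)$. Every tile contains a nucleus of $F$, so whether $y\in F$ depends only on the nuclei within distance $s\sqrt d$ of $y$. Since the tiles are independent, any integer $k\geq(2\sqrt d+1)s+1$ will do.
\end{proof}

Next we turn a change of parameter into independent noise. Declare each site \emph{active} independently with probability $\eta$, and let $\omega^r_\eta$ be the union of the boxes $\Lambda_r(z)$ over the active sites $z$. Whenever $\omega_\eta^r$ is added to or removed from a random set, it is taken independent of that set.

\begin{proposition}[Sprinkling]\label{prop:sprinkle}
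Let $0<p<q<1$ and $r>0$. There is $\eta\in(0,1)$ such that
\[
\V(p)\cup\omega^r_\eta\preceq\V(q)\qquad\text{and}\qquad\V(p)\preceq\V(q)\setminus\omega^r_\eta.
\]
\end{proposition}

\begin{proof}
Let $\V(p)=\V(B,W)$, and put $\lambda=1-q$ and $\mu=1-p$. On a cube, the Poisson law of intensity $\lambda$ has density $f(n)=e^{\mu-\lambda}(\lambda/\mu)^n$ with respect to that of intensity $\mu$, where $n$ is the number of points. Since $te^{-t}$ is strictly increasing on $[0,1]$, we have $f(n)\leq f(1)<1$ for all $n\geq1$.

Let $(\tau_u)_{u\in\Z^d}$ be independent uniform variables on $[0,1]$. If $Q_u$ contains $n\geq1$ white nuclei, keep them all when $\tau_u\leq f(n)$, and erase them all otherwise. In each cube, the law of the surviving set $W^-$ agrees with the Poisson law of intensity $\lambda$ on non-empty configurations, and hence everywhere. Let $B^+=B\cup B'$, where $B'$ is an independent Poisson process of intensity $q-p$. Then $\V(B^+,W^-)$ contains $\V(B,W)$ and has the law of $\V(q)$.

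Call $u$ \emph{clean} if $\tau_u>f(1)$ and $B'\cap Q_u\neq\emptyset$. Sites are clean with the same probability $\delta>0$, independently of each other and of $(B,W)$. The cube of a clean site meets $B^+$ and avoids $W^-$. So, with $r'=r+d+1$, if all sites of $\Lambda_{r'}(z)$ are clean, then
\begin{equation}\label{eq:strict}
\dist(y,B^+)\leq\sqrt d<\dist(y,W^-)\qquad\text{for all }y\in\Lambda_r(z).
\end{equation}

Let $N=|\Lambda_{r'}\cap\Z^d|$. Take independent Bernoulli variables $\chi_{z,u}$ of parameter $\delta/N$, indexed by the ordered pairs of sites with $\|z-u\|_\infty\leq r'$. Call $z$ active if $\chi_{z,u}=1$ for all $u$, and call $u$ marked if $\chi_{z,u}=1$ for some $z$. Sites are active independently with probability $\eta=(\delta/N)^N$, and they are marked independently with probability at most $\delta$. We may thus couple $\chi$ with $(\tau,B')$, independently of $(B,W)$, so that marked sites are clean. Then \eqref{eq:strict} holds for every active $z$, which proves the first domination.

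For the second, start from the nuclei of $\V(q)$ and apply the same construction with the colors exchanged. As the second inequality in \eqref{eq:strict} is strict, the resulting copy of $\V(p)$ avoids $\omega_\eta^r$. Finally, take the smaller of the two values of $\eta$.
\end{proof}

In Section~\ref{sec:disc} we combine these two couplings to prove the following bound. It is the counterpart of \cite[Corollary~3.5]{DS25}.

\begin{theorem}[Decay of disconnection]\label{thm:disc}
For every $p>p_c$ there is $c>0$ such that, for all large $R$,
\[
\P[\Lambda_R\nconn\infty\text{ in }\V(p)]\leq e^{-cR^{d-1}}.
\]
\end{theorem}

\section{Local uniqueness}\label{sec:unique}

In this section we deduce Theorems~\ref{thm:sharp} and~\ref{thm:unique} from Theorem~\ref{thm:disc}. The scale $\ell=\ell(L)$ and the blocks are those of Section~\ref{sec:prelim}.

\begin{proposition}[Dense cluster]\label{prop:dense}
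Let $p>p_c$. With high probability, some cluster of $\V(p)\cap\Lambda_{2L}$ meets $\partial\Lambda_{2L}$ and every block that meets $\Lambda_L$.
\end{proposition}

\begin{proof}
Fix $p'\in(p_c,p)$. The event is increasing, so by Proposition~\ref{prop:sprinkle} it suffices to prove it for $\V(p')\cup\omega^{1/2}_\eta$, for any fixed $\eta\in(0,1)$.

Let $n$ be the largest integer such that the blocks $\ell Q_x$ with $\|x\|_\infty\leq n$ lie in $\Lambda_{2L}$. There are at most $(4L)^d$ of them. By Theorem~\ref{thm:disc} and \eqref{eq:scales}, with high probability each of them meets a cluster $K_x$ of $\V(p')\cap\Lambda_{2L}$ that reaches $\partial\Lambda_{2L}$. Condition on such a realization of $\V(p')$, and fix the clusters $K_x$.

We reveal the sprinkling from the outside inwards. Let $w=\lfloor\sqrt L\rfloor$, $J=\lceil(d+1)\log_2L\rceil$, and $n_i=n-iw$ for $0\leq i\leq J$. Let $H_i$ be the union of $\V(p')\cap\Lambda_{2L}$ and the active cubes contained in the blocks with $n_i<\|x\|_\infty\leq n$. Let $\cK_i$ be the set of clusters of $H_i$ that contain some $K_x$ with $\|x\|_\infty\leq n_i$. We claim that, for $i<J$,
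\begin{equation}\label{eq:halving}
\P\big[\,|\cK_{i+1}|>\max(1,|\cK_i|/2)\bigm|H_i\,\big]\leq(4L)^d(1-\eta^{2\ell})^w.
\end{equation}
By \eqref{eq:scales}, the right-hand side is $o(1/J)$. Since $|\cK_0|\leq(4L)^d\leq2^J$ for large $L$, the claim gives $|\cK_J|=1$ with high probability. As $n_J\geq L/\ell+1$, this proves the proposition.

To prove \eqref{eq:halving}, let $\cK'$ consist of the members of $\cK_i$ that contain some $K_x$ with $\|x\|_\infty\leq n_{i+1}$. Every member of $\cK_{i+1}$ contains a member of $\cK'$, so we may assume that $|\cK'|\geq2$. Fix $C\in\cK'$ and an integer $j$ with $n_{i+1}<j\leq n_i$, and consider the shell formed by the blocks with $\|x\|_\infty=j$. Both $C$ and a second member of $\cK'$ meet this shell, because they reach $\partial\Lambda_{2L}$. Moreover, every block of the shell meets a member of $\cK_i$.

Walk through face-adjacent blocks of the shell, starting from one that meets $C$, until the first block that meets a member of $\cK_i$ other than $C$. This block or the previous one meets $C$. Within these one or two blocks, a chain of at most $2\ell$ cubes joins $C$ to another member of $\cK_i$. All cubes of the chain are active with probability at least $\eta^{2\ell}$, independently for the $w$ shells and independently of $H_i$.

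Therefore, except with the probability in \eqref{eq:halving}, every $C\in\cK'$ is joined in $H_{i+1}$ to another member of $\cK_i$. In that case each member of $\cK_{i+1}$ contains two members of $\cK_i$, so that $|\cK_{i+1}|\leq|\cK_i|/2$.
\end{proof}

We now show that the dense cluster at a lower parameter absorbs all crossing clusters.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Fix $p'\in(p_c,p)$, and obtain $\V(p)$ from $\V(p')$ by turning each white cell black independently with probability $(p-p')/(1-p')$. Condition on the tessellation and its colors at level $p'$. We may assume that the conclusions of Lemma~\ref{lem:regular} hold, and that $\V(p')\cap\Lambda_{2L}$ has a cluster $K$ as in Proposition~\ref{prop:dense}. Since $K$ crosses $\Lambda_L\setminus\Lambda_{L/2}$, it suffices to show that every crossing cluster of $\V(p)\cap\Lambda_{2L}$ contains $K$.

From now on colors refer to level $p$. They are conditionally independent, and each cell is black with probability at least $\ep=p-p'$. Call two cells neighbors if they share a point of $\Lambda_{2L}$. For a cell $v$ meeting $\Lambda_{2L}$, let $C_v$ be the cluster of $\V(p)\cap\Lambda_{2L}$ that contains $v\cap\Lambda_{2L}$ if $v$ is black, and let $C_v=\emptyset$ otherwise.

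Fix $v$ and a residue class of $\Z^d$ modulo $2$. Let $X$ be the set of sites in this class whose blocks are regular and meet $\Lambda_L$. For $x\in X$, let $D_x$ be the set of cells meeting $\ell Q_x$. By regularity, the sets $D_x$ are disjoint. For each $u\in D_x$, fix a segment in $\ell Q_x$ from a point of $u$ to a point of $K$, and call the set of cells meeting this segment the \emph{chain} of $u$. The chain contains $u$, is contained in $D_x$, and has at most $\ell^{3/2}$ cells.

Explore $C_v$ by examining one cell at a time: first $v$, and then neighbors of black cells already examined, for as long as possible. For each $x\in X$, the first time that a cell $u\in D_x$ is about to be examined, make an \emph{attempt} by looking at the colors of its whole chain. No color in $D_x$ has been seen before that moment. So, given the past, the chain is entirely black with probability at least $\ep^{\ell^{3/2}}$, and in that case $K\subset C_v$. An attempt is made for every $x\in X$ whose block meets $C_v$. Hence
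\[
\P\big[C_v\text{ meets at least }2^{-d}\sqrt L\text{ blocks of }X\text{, and }K\not\subset C_v\big]\leq\big(1-\ep^{\ell^{3/2}}\big)^{2^{-d}\sqrt L}\leq e^{-L^{1/4}}
\]
for large $L$, by \eqref{eq:scales}. By Lemma~\ref{lem:regular}, every crossing cluster meets at least $2^{-d}\sqrt L$ blocks of $X$ for one of the $2^d$ residue classes. A union bound over the classes and over the at most $L^{d+1}$ cells $v$ completes the proof.
\end{proof}

The remaining step is a static renormalization.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $s=L/4$. Call a site $x$ \emph{good} if
\begin{itemize}
\item the translate of $\mathcal U(L,p)$ by $sx$ occurs,
\item $sQ_x\longleftrightarrow\partial\Lambda_{2L}(sx)$ in $\V(p)$, and
\item every point of $\Lambda_{2L}(sx)$ is within distance $L$ of a nucleus.
\end{itemize}
By the last condition, this depends only on the nuclei in $\Lambda_{3L}(sx)$. By Theorem~\ref{thm:unique} and ergodicity, $x$ is good with high probability. Fix $L$ so large that Lemma~\ref{lem:peierls} applies with $k=24$. For good $x$, let $G_x$ be the unique crossing cluster of $\V(p)\cap\Lambda_{2L}(sx)$. It meets $sQ_x$.

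Call a finite $*$-connected set of bad sites a \emph{barrier} if it meets both the positive and the negative half of the first axis. A barrier of size $j$ contains one of the sites $e_1,2e_1,\dots,je_1$, so
\begin{equation}\label{eq:barrier}
\P[\text{there is a barrier of size at least }n]\leq\sum_{j\geq n}je^{-j}\leq Ce^{-n/2}.
\end{equation}

\emph{Finite clusters.} Suppose that $\cC_0(p)$ is bounded but is not contained in any box of radius $2L$. The set $A=\{x\in\Z^d:~sQ_x\cap\cC_0(p)\neq\emptyset\}$ is finite and connected, and it contains $0$. Let $\Gamma$ be its exterior boundary. For $y\in\Gamma$, the cluster $\cC_0(p)$ meets $\Lambda_{L/2}(sy)$ and leaves $\Lambda_{2L}(sy)$. If $y$ were good, then $\cC_0(p)$ would contain $G_y$ and so meet $sQ_y$, contradicting $y\notin A$.

On every axis-parallel line that meets $A$, the two sites just beyond the extreme sites of $A$ belong to $\Gamma$. In particular $\Gamma$ is a barrier. Its $*$-connectivity and the Loomis--Whitney inequality give, respectively,
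\[
|\Gamma|\geq\frac{\Diam(\cC_0(p))}{s\sqrt d}\qquad\text{and}\qquad|\Gamma|\geq|A|^{\frac{d-1}{d}}\geq\Big(\frac{\Vol(\cC_0(p))}{s^d}\Big)^{\frac{d-1}{d}}.
\]
It remains to note that clusters of finite volume are almost surely bounded. Indeed, two unbounded clusters would violate local uniqueness at all large scales, so by Theorem~\ref{thm:unique} there is only one. It is then a stationary ergodic set with non-empty interior, and has infinite volume. Thus \eqref{eq:barrier} gives both estimates for large $R$. They extend to all $R\geq1$ after decreasing $c$, since both events imply $0\in\V(p)$, which has probability $p<1$.

\emph{Slabs.} Consider the good sites in the plane $\Z^2\times\{0\}^{d-2}$, and suppose that all their connected components are finite. Add to the square $[-n,n]^2$ of this plane all the components that meet it or are adjacent to it. The planar exterior boundary of the resulting set is a barrier of size at least $n$. Letting $n\to\infty$ in \eqref{eq:barrier}, we find that almost surely the plane contains an infinite path of good sites.

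If $x$ and $y$ are good neighbors, then a black path from $sQ_x$ to $\partial\Lambda_{3L/2}(sx)$, stopped when it first gets there, lies in both $G_x$ and $G_y$. So the sets $G_x$ along an infinite good path form an unbounded connected subset of $\V(p)\cap(\R^2\times[-2L,2L]^{d-2})$. By translation invariance we can take $M=4L$.
\end{proof}

\section{Decay of disconnection}\label{sec:disc}

In this section we prove Theorem~\ref{thm:disc}. We grow two sets, one from $\Lambda_R$ and one from far away, by adding clusters of seeds that are likely to touch both. There are two ways to assign each new cluster to a side, but a given assignment is compatible with disconnection with probability at most $1/4$.

Fix $p_c<p_0<p_1<p_2<p_3<p$, and choose constants in the following order.
\begin{enumerate}
\item Let $F$ and $k$ be given by Theorem~\ref{thm:comparison} for $p_1<p_2$. By Proposition~\ref{prop:sprinkle}, there are $\gamma,\eta\in(0,1)$ such that
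\begin{equation}\label{eq:dom}
\V(p_0)\preceq F\setminus\omega^{1/2}_\gamma\qquad\text{and}\qquad F\cup\xi\preceq\V(p_3),\quad\text{where }\xi\coloneqq\omega^{k+1}_\eta.
\end{equation}
\item Take an integer $h$ with $(1-\eta)^h\leq1/12$, and set $\beta=\gamma^h/12$. Take an integer $r\geq1$ with
\begin{equation}\label{eq:r}
\P[\Lambda_r\nconn\infty\text{ in }\V(p_0)]\leq\beta^2.
\end{equation}
\item Set $\rho=r+k+2$. Take $\eta'\in(0,1)$ such that $\zeta\coloneqq\omega^\rho_{\eta'}$ satisfies $\V(p_3)\cup\zeta\preceq\V(p)$, and an integer $m$ with $(1-\eta')^m\leq1/12$.
\end{enumerate}
With $F$, $\xi$ and $\zeta$ independent, we have $F\cup\xi\cup\zeta\preceq\V(p)$. We write $\xi_z=1$, respectively $\zeta_z=1$, when $z$ is active for $\xi$, respectively $\zeta$.

Fix $n>R\geq2$, and let
\[
I_0\coloneqq\{z\in\Z^d:~Q_z\subset\Lambda_R\},\qquad O_0\coloneqq\{z\in\Z^d:~Q_z\cap\Lambda_n=\emptyset\}.
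\]
A \emph{state} is a pair $(I,O)$ of disjoint sets of sites with $I\supset I_0$ and $O\supset O_0$. Given a state, put $S=I\cup O$ and, for $A\in\{I,O\}$,
\[
A^+\coloneqq Q\big(\{z:~\dist_\infty(z,A)\leq k\}\big),\qquad U\coloneqq Q\big(\{z:~\dist_\infty(z,S)>k\}\big).
\]
The set $U$ is compact, and $F\cap U$ is independent of $F\cap Q(S)$. The next two lemmas concern a fixed deterministic state.

\subsection{Mid-points}

Say that a site $x$ \emph{sees} $A\in\{I,O\}$ if
\[
\dist_\infty(x,A)\leq r+k\qquad\text{or}\qquad\P[\Lambda_r(x)\nconn A^+\text{ in }\V(p_0)\cap U]\leq\beta.
\]
Call $x$ a \emph{mid-point} if each of $I$ and $O$ is seen by some site within $\ell^\infty$ distance $1$ of $x$. The following is the argument of \cite[Lemma~4.1]{DERST26}.

\begin{lemma}\label{lem:mid}
Every nearest-neighbor path from $I_0$ to $O_0$ contains a mid-point.
\end{lemma}

\begin{proof}
We first check that every site $x$ sees $I$ or $O$. We may assume that $\dist_\infty(x,S)>r+k$, so that $\Lambda_r(x)\subset U$. If $\Lambda_r(x)\longleftrightarrow\infty$ in $\V(p_0)$, then a path of $\V(p_0)$ leads from $\Lambda_r(x)$ to $I^+\cup O^+$, and it stays in $U$ until it first arrives there. So the two decreasing events $\{\Lambda_r(x)\nconn A^+\text{ in }\V(p_0)\cap U\}$, $A\in\{I,O\}$, occur together with probability at most $\beta^2$, by \eqref{eq:r}. By FKG, one of them has probability at most $\beta$.

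The first site of the given path sees $I$, and its final site sees $O$. The last site on it that sees $I$ is therefore a mid-point.
\end{proof}

For a site $x$, let $C(x)$ be the union of the clusters of $(F\cup\Lambda_\rho(x))\cap U$ that meet $\Lambda_\rho(x)$. Define
\[
K(x)\coloneqq\{z:~Q_z\cap C(x)\neq\emptyset\},\qquad T(x,A)\coloneqq\{z\in K(x):~\dist_\infty(z,A)\leq k\}.
\]
The set $K(x)$ is finite, is disjoint from $S$, and is a function of $F\cap U$. Say that $x$ \emph{hits} $A$ if $\Lambda_\rho(x)$ contains the cube of a site of $A$, or if $\xi_z=1$ for some $z\in T(x,A)$.

\begin{lemma}\label{lem:hit}
If $x$ is a mid-point and $A\in\{I,O\}$, then $\P[x\text{ hits }A]\geq5/6$.
\end{lemma}

\begin{proof}
Let $x'$ see $A$, with $\|x'-x\|_\infty\leq1$. If $\dist_\infty(x',A)\leq r+k$, then $\Lambda_\rho(x)$ contains the cube of a site of $A$. Otherwise, write $T=T(x,A)$. A path in $F\cap U$ from $\Lambda_r(x')$ to $A^+$ lies in $C(x)$, so it ends in $Q(T)$. Hence $(F\setminus\omega_\gamma^{1/2})\cap U$ contains no such path when all sites of $T$ are active for $\omega^{1/2}_\gamma$. By \eqref{eq:dom},
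\[
\beta\geq\P[\Lambda_r(x')\nconn A^+\text{ in }\V(p_0)\cap U]\geq\E\big[\gamma^{|T|}\big]\geq\gamma^h\,\P[|T|<h].
\]
Thus $\P[|T|<h]\leq1/12$, and $x$ fails to hit $A$ with probability at most $1/12+(1-\eta)^h\leq1/6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disc}}

Let $t=\lfloor R^{d-1}/m\rfloor$. Choose $tm$ disjoint lattice segments parallel to the first axis, each running from $I_0$ to $O_0$, and divide them into $t$ groups of $m$. For each deterministic word $\sigma\in\{\mathrm{in},\mathrm{out}\}^t$, we define an exploration that starts in the state $(I_0,O_0)$. Its $j$-th step, from the current state $(I,O)$, is as follows.
\begin{itemize}
\item Choose a mid-point on each segment of the $j$-th group, by a fixed rule that depends only on the state. Reveal $\zeta$ at these $m$ sites. If none is active, leave the state unchanged and end the step.
\item Otherwise let $x$, the \emph{seed}, be the first active one. Reveal $K(x)$ and $(\xi_z)_{z\in K(x)}$. Add $K(x)$ to $I$ if $\sigma_j=\mathrm{in}$, and to $O$ if $\sigma_j=\mathrm{out}$.
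\end{itemize}
The step is a \emph{clash} if there is a seed $x$ and, in the state at the start of the step, $x$ hits the opposite set: $O$ if $\sigma_j=\mathrm{in}$, and $I$ if $\sigma_j=\mathrm{out}$. \\

\textbf{Step 1:} \textit{For each $\sigma$, the probability that there is no clash is at most $4^{-t}$.}\\

\noindent
For a fixed state, site $x$ and set $K$, the event $\{K(x)=K\}$ is determined by $F\cap Q(K)$. To see this, define $C'$ in the same way as $C(x)$, with $F\cap Q(K)$ in place of $F$, and let $K'$ be the set of sites whose cubes meet $C'$. If $K(x)=K$, then $C(x)\subset Q(K)$, so $C'=C(x)$ and $K'=K$. Conversely, if $K'=K$, then $C'$ lies in the interior of $Q(K)$. Its clusters are then full clusters of $(F\cup\Lambda_\rho(x))\cap U$, so again $C'=C(x)$ and $K(x)=K$.

Now fix a possible record of everything revealed in the first $j-1$ steps, and let $(I,O)$ be the resulting state. By the previous paragraph, the event that this record occurs is determined by $F\cap Q(S)$, by $(\xi_z)_{z\in S}$, and by $\zeta$ on the first $j-1$ groups of segments. Step $j$ uses only $F\cap U$, $(\xi_z)_{z\notin S}$, and $\zeta$ on the $j$-th group, which are independent of these variables. So, given the record, there is no seed with probability $(1-\eta')^m\leq1/12$. Given also the seed, Lemma~\ref{lem:hit} shows that there is no clash with probability at most $1/6$. Altogether, step $j$ avoids a clash with conditional probability at most $1/4$. \\

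\textbf{Step 2:} \textit{If $\Lambda_R\nconn\partial\Lambda_n$ in $F\cup\xi\cup\zeta$, then there is no clash for some $\sigma$.}\\

\noindent
Let $H$ be the union of $F\cup\xi\cup\zeta$, the box $\Lambda_R$, and the closure of $\R^d\setminus\Lambda_n$. Let $H_{\mathrm{in}}$ be the cluster of $H$ containing $\Lambda_R$, and let $H_{\mathrm{out}}=H\setminus H_{\mathrm{in}}$. By assumption, $\R^d\setminus\Lambda_n\subset H_{\mathrm{out}}$. We choose the letters of $\sigma$ one by one so as to maintain the following property, which holds initially:
\begin{equation}\label{eq:invariant}
Q_z\text{ meets }H_{\mathrm{in}}\text{ for all }z\in I,\qquad Q_z\text{ meets }H_{\mathrm{out}}\text{ for all }z\in O.
\end{equation}
If step $j$ has no seed, choose $\sigma_j$ arbitrarily. Otherwise, the seed $x$ and the set $C(x)$ do not depend on $\sigma_j$. Since $\zeta_x=1$, the set $C(x)\cup\Lambda_\rho(x)$ is a connected subset of $H$. We can therefore choose $\sigma_j$ so that it lies in $H_{\sigma_j}$, and this preserves \eqref{eq:invariant}.

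Suppose that the step were a clash, and let $A$ be the opposite set. Then some box contained in $H$ meets $C(x)\cup\Lambda_\rho(x)$ and contains a whole cube $Q_a$ with $a\in A$. This box is either $\Lambda_\rho(x)$, or $\Lambda_{k+1}(z)$ for a site $z\in T(x,A)$ with $\xi_z=1$. By \eqref{eq:invariant}, it meets both $H_{\mathrm{in}}$ and $H_{\mathrm{out}}$, which is impossible. \\

Since $F\cup\xi\cup\zeta\preceq\V(p)$, the two steps and a union bound over $\sigma$ give
\[
\P[\Lambda_R\nconn\partial\Lambda_n\text{ in }\V(p)]\leq2^t\cdot4^{-t}=2^{-\lfloor R^{d-1}/m\rfloor}.
\]
The constant $m$ does not depend on $R$ or $n$. Letting $n\to\infty$ proves the theorem. \qed

\end{document}
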